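\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{corollary}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cN}{\mathcal N}
\newcommand{\Gr}{\operatorname{Gr}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\rk}{\operatorname{rank}}
\newcommand{\codim}{\operatorname{codim}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\ncl}[1]{\langle\!\langle #1\rangle\!\rangle}

\title{The Optimal Bound for Uniform Finite Presentation}
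\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A group with a finite generating set has a \emph{new relation on scale $k$} if some relation of length at most $2^{k+1}$ does not follow from those of length at most $2^k$. Suppose that its growth function satisfies $\Gr(2r)\le K\Gr(r)$ for a single radius $r\ge r_0(K)$. By work of Easo and Hutchcroft, refined by Tessera and Tointon, the number of scales $k\ge\log_2 r$ carrying a new relation is bounded by a function of $K$. We show that the best such function has order $\log K\log\log K$. The upper bound holds for generating sets of any size, and rests on a bound, polynomial in the dimension, for the lengths of roots in sub-Finsler nilpotent Lie groups. The matching examples are torsion-free nilpotent groups with $O(\log K)$ generators.
\end{abstract}

\section{Introduction}

Gromov's theorem \cite{Gromov} identifies the finitely generated groups of polynomial growth with the virtually nilpotent ones. In probability one often has to work with a whole family of Cayley graphs, knowing only that each of them grows slowly at some particular radius. The structure theorem for approximate groups of Breuillard, Green, and Tao \cite{BGT} is well suited to this situation: a doubling bound at one large radius already makes the group virtually nilpotent, and controls its geometry at all larger radii \cite{BT,Tao17}. The constants that it produces are mostly ineffective, and much subsequent work, notably that of Tessera and Tointon \cite{TTballs}, has gone into finding their true size. In this paper we find the true size of the constant that governs presentations.

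\subsection{Counting new relations}

Let $G$ be a group with a finite generating set $S$. Write $\overline S=S\cup S^{-1}\cup\{1\}$ and $\Gr(r)=|\overline S^r|$. Let $R_k$ consist of the elements of the free group $F_S$ that have length at most $2^k$ and are trivial in $G$, and let $\ncl{R_k}$ be its normal closure. Following Easo and Hutchcroft \cite{EH}, we say that $(G,S)$ has a \textbf{new relation on scale $k$} when $\ncl{R_{k+1}}\ne\ncl{R_k}$. Put
\[
\cN(r)=\{k\in\Z: k\ge\log_2r\text{ and $(G,S)$ has a new relation on scale $k$}\}.
\]
The \emph{uniform finite presentation} theorem \cite[Theorem 1.2]{EH} bounds $\#\cN(r)$ in terms of $K$ and $|S|$ whenever $\Gr(3r)\le K\Gr(r)$ and $r\ge r_0(K)$. It is an ingredient in the proof of Schramm's locality conjecture \cite{EHloc}. Tessera and Tointon removed the dependence on $|S|$ \cite{TTballs} and replaced tripling by doubling \cite{TTdoubling}, arriving at the bound $\#\cN(r)=O_K(1)$. Our two main theorems determine the dependence on $K$ up to an absolute constant.

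\begin{thm}[Upper bound]\label{thm:upper}
There is an absolute constant $C$, and for each $K\ge3$ a constant $r_0(K)$, with the following property. If $G$ is a group with a finite generating set $S$, and $\Gr(2r)\le K\Gr(r)$ for some integer $r\ge r_0(K)$, then
\[
\#\cN(r)\le C\log K\log\log K.
\]
Moreover, $\cN(r)$ is covered by at most $C\log K$ intervals of length $C\log\log K$.
\end{thm}

Products of cyclic groups of very different orders show that about $\log_2K$ scales can occur, one for each dimension, and one might expect this to be the truth. In fact the factor $\log\log K$ is needed, even under the stronger hypothesis of small tripling.

\begin{thm}[Lower bound]\label{thm:lower}
There are absolute constants $c,C,K_0>0$ with the following property. For every $K\ge K_0$ and every sufficiently large integer $r$, there is a torsion-free nilpotent group $G$ with a generating set $S$ of size at most $C\log K$ such that $\Gr(3r)\le K\Gr(r)$, $\Gr(r)\le r^{\log_3K}$, and
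\[
\#\cN(r)\ge c\log K\log\log K.
\]
\end{thm}

The same results settle the problem under a polynomial bound on the volume of one ball.

\begin{corollary}\label{cor:volume}
There are absolute constants $c,C>0$, and for each $D\ge2$ a constant $n_0(D)$, such that if $\Gr(n)\le n^D\Gr(1)$ for some $n\ge n_0(D)$ then $\#\cN(n)\le CD\log D$. For all large $D$, this statement is false with $cD\log D$ in place of $CD\log D$, however $n_0(D)$ is chosen.
\end{corollary}

\begin{remark}
As in \cite{EH,TTballs}, the threshold $r_0(K)$ is ineffective. Some threshold is necessary, since every two-generator group has $\Gr(2)\le5\Gr(1)$. We have not tried to optimize the absolute constants.
\end{remark}

\noindent\textbf{Comparison with earlier results.}
The closest result is the multi-scale structure theorem of Tessera and Tointon \cite[\S1.2]{TTballs}. It implies that if $D$ is an integer, $n\ge n_0(D)$, and $\Gr(n)\le\varepsilon(D)n^{D+1}\Gr(1)$, then $\cN(n)$ is covered by $D+1$ intervals of length $O_D(1)$. Their count of the intervals is more precise than ours. The lengths of the intervals, and hence the number of scales, are bounded there by an effective but unspecified function of $D$. What we add is that length $O(\log D)$ suffices, and that there are groups in which order $D$ widely separated intervals each contain order $\log D$ scales with new relations.

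\medskip
\noindent\textbf{About the proof.}
Starting from a sequence of counterexamples to Theorem~\ref{thm:upper}, we rescale and pass to a limit around each cluster of scales. The limits are connected nilpotent Lie groups with sub-Finsler metrics, new relations appear in their fundamental groups, and the ranks of these fundamental groups add up to $O(\log K)$. This is done in Section~\ref{sec:models}. The idea of following Lie models of decreasing dimension through the scales is due to Tao \cite{Tao17} and to Tessera and Tointon \cite{TTscaling,TTballs}.

It remains to count the scales at which the subgroup of $\pi_1$ generated by short loops grows while its rank stays the same. The new loops are then roots of old ones. In a normed space a root is shorter than the element itself, but in a nilpotent group it can be much longer. In Section~\ref{sec:roots} we show that it is longer by at most a power of the dimension $d$, so that each increase in rank accounts for $O(\log d)$ scales. A constant depending only on $d$ can be obtained by lifting to a free nilpotent group, as in \cite{EH} (see also \cite{EGS}), but the dimension of that group can be exponential in $d$. We work in the group itself, using conjugates where the usual ball-box arguments use iterated commutators.

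In Section~\ref{sec:long} we show that roots of central elements really can be polynomially long. We build a nilpotent group whose centre records the low-order moments of an integer-valued function attached to a path in $\R^3$. To imitate a fraction of such a function, an integer-valued function must oscillate rapidly, which requires a long path. The construction is invariant under dilation, so one copy of the group can be used on many widely separated scales, at the price of one extra dimension each time. Section~\ref{sec:proofs} assembles the proofs.

\section{Background on approximate groups and nilpotent Lie groups}

\subsection{Approximate groups and progressions}

A \textbf{$K$-approximate group} is a symmetric subset $A$ of a group, containing $1$, such that $A^2$ is covered by at most $K$ left translates of $A$. If $H$ is a subgroup and $y\in xA\cap H$ then $xA\cap H\subseteq y(A^2\cap H)$. Consequently
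\begin{equation}\label{eq:slice}
A^j\cap H\text{ is covered by at most $K^{j-1}$ translates of $A^2\cap H$ by elements of $H$.}
\end{equation}
For group elements $u=(u_1,\dots,u_\nu)$ and positive reals $N=(N_1,\dots,N_\nu)$, let $P(u;N)$ be the set of values of words in which $u_i$ and $u_i^{-1}$ together occur at most $N_i$ times for each $i$. If all $N_i\ge1$, then cutting a word greedily into blocks gives
\begin{equation}\label{eq:blocks}
P(u;\lambda N)\subseteq P(u;N)^{\lfloor2\nu\lambda\rfloor+1}\qquad(\lambda>0),
\end{equation}
since every block except the last uses some $u_i^{\pm1}$ at least $N_i/2$ times.

We quote three results. The first is the part of \cite[Theorem 2.10]{BGT} that we need; the counting statements come from the normal form asserted there.

\begin{thm}[Breuillard, Green, and Tao]\label{thm:BGT}
For each $K$ there is $C=C(K)$ such that, for every finite $K$-approximate group $A$, there are a finite subgroup $H$, elements $u_1,\dots,u_\nu$ normalizing $H$ with $\nu\le C$, and positive reals $N_1,\dots,N_\nu$ such that:
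\begin{enumerate}
\item $\langle H,u_1,\dots,u_\nu\rangle/H$ is nilpotent of step at most $C$;
\item $HP(u;N)\subseteq A^4$ and $|A|\le C|H|\prod_i(2N_i+1)$;
\item the cosets $u_1^{n_1}\cdots u_\nu^{n_\nu}H$ with $n_i\in\Z$ and $|n_i|\le N_i/C$ are distinct.
\end{enumerate}
\end{thm}

\begin{thm}[Sanders {\cite[Theorem 1.1]{Sanders}}]\label{thm:Sanders}
If $A$ is a finite non-empty subset of an abelian group with $|A+A|\le K|A|$, then $2A-2A$ contains a set $H+P(u;N)$ of size at least $c(K)|A|$, where $H$ is a subgroup, $u$ has $O(\log^62K)$ entries, and $c(K)>0$.
\end{thm}

\begin{lemma}\label{lem:cover}
Let $G$ be a group with a finite generating set $S$.
\begin{enumerate}
\item If $\Gr(2r)\le K\Gr(r)$, then there is a $2^{12}K^{24}$-approximate group $A\subseteq\overline S^{4r}$ such that $\overline S^r$ is covered by at most $4K^4$ left translates of $A$.
\item If $Q\ni1$ is symmetric and $\overline S^r$ is covered by $k\le r/2$ left translates of $Q$, then there is $X\subseteq\overline S^k$ with $|X|\le k$ such that $\overline S^{mr}\subseteq XQ^{5^km}$ for all integers $m\ge1$.
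\end{enumerate}
\end{lemma}

Part 1 is due to Tao \cite{Tao08}, and appears in this form as \cite[Proposition 2.1]{TTdoubling}. Part 2 is obtained by applying Lemma 3.1, Proposition 3.2, and Lemma 3.3 of \cite{TTdoubling} in turn.

\subsection{Nilpotent Lie groups}

In a simply connected nilpotent Lie group, $\exp$ is a diffeomorphism taking Lebesgue measure to Haar measure, and we write $g^t=\exp(t\log g)$. There is a positive integer $c$, depending only on the step, such that every subgroup $\Delta$ satisfies
\begin{equation}\label{eq:additive}
c\cdot\operatorname{span}_\Z(\log\Delta)\subseteq\log\Delta;
\end{equation}
see \cite[Theorem 4.2]{EH}. A connected nilpotent Lie group $Y$ is the quotient of its universal cover $\widetilde Y$ by a discrete central subgroup $\Lambda\cong\pi_1(Y)$. The real span of $\log\Lambda$ exponentiates to a central torus $T\le Y$ of dimension $\rk\Lambda$, the \textbf{maximal torus}. The quotient $Y/T$ is simply connected, so $T$ contains every compact subgroup of $Y$.

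Let $\F$ be the simply connected Lie group whose Lie algebra is free nilpotent of step $s$ on $e_1,\dots,e_\nu$. Write $\delta_\lambda$ for the automorphism of either that is determined by $e_i\mapsto\lambda e_i$. For positive reals $M=(M_1,\dots,M_\nu)$, the elements $y_i=\exp(e_i/M_i)$ freely generate a free nilpotent group of step $s$, which we call $F(M)$. For each $C$, the sets $P(y;CM)$ lie in a compact subset of $\F$ independent of $M$, as one sees by measuring lengths in a left-invariant Riemannian metric. The converse is also standard (compare \cite{BG}), and we include the proof.

\begin{lemma}\label{lem:free}
For every compact $B\subseteq\F$ there is $C$ such that $F(M)\cap\delta_\varepsilon B\subseteq P(y;C\varepsilon M)$ whenever $\varepsilon M_i\ge1$ for all $i$.
\end{lemma}

\begin{proof}
Applying $\delta_{1/\varepsilon}$, we may assume $\varepsilon=1$. Let $F_k$ be the $k$th term of the lower central series of $F(M)$. We prove the claim for $F_k\cap B$, for all compact $B$, by downward induction on $k$. It is trivial for $k=s+1$.

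Write $f\in F_k\cap B$ modulo $F_{k+1}$ as a product of powers of the basic commutators of weight $k$. The corresponding Lie brackets form a basis of the degree-$k$ part of the Lie algebra. Hence the exponent of a basic commutator $\kappa(y_{i_1},\dots,y_{i_k})$ is $O(M_{i_1}\cdots M_{i_k})$. Expanding in the mixed radix $\lceil M_{i_1}\rceil,\lceil M_{i_2}\rceil,\dots$, we write this exponent as a sum of $k$ products $n_1\cdots n_k$ of integers with $n_j=O(M_{i_j})$. Since
\[
\kappa(y_{i_1},\dots,y_{i_k})^{n_1\cdots n_k}\equiv\kappa(y_{i_1}^{n_1},\dots,y_{i_k}^{n_k})\pmod{F_{k+1}},
\]
there is $w\in P(y;C'M)$ with $w^{-1}f\in F_{k+1}$, where $C'$ does not depend on $M$ or $f$. The element $w^{-1}f$ lies in a compact set independent of $M$ and $f$, so the induction hypothesis applies.
\end{proof}

\subsection{Sub-Finsler lengths}

By a \textbf{sub-Finsler group} we mean a connected nilpotent Lie group $Y$ together with a compact, convex, symmetric set $\Omega$ that generates its Lie algebra. The \textbf{control} of an absolutely continuous curve $\gamma$ starting at $1$ is $\gamma^{-1}\gamma'$. The \textbf{length} $|x|$ of $x\in Y$ is the least time in which $x$ can be reached with a control taking values in $\Omega$. This minimum is attained, $|x^{-1}y|$ is a geodesic metric inducing the topology of $Y$, and the balls $B_t=\{x:|x|\le t\}$ are compact; see \cite{LeDonne}. The set $\Omega$ induces sub-Finsler structures on $\widetilde Y$ and on the quotients of $Y$ by closed normal subgroups. In each of the resulting quotient maps, the length of an element is the least length of a preimage.

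The next lemma is a form of Berestovskii's theorem \cite{Ber}. We give the argument because we do not assume that the length is continuous.

\begin{lemma}\label{lem:Ber}
Let $Y$ be a connected nilpotent Lie group and let $|\cdot|:Y\to[0,\infty)$ be subadditive, invariant under inversion, and zero exactly at $1$. Suppose that the sets $B_t=\{x:|x|\le t\}$ are compact and satisfy $B_t=(B_{t/k})^k$ for all integers $k\ge1$. Then $|\cdot|$ is the length of a sub-Finsler structure.
\end{lemma}

\begin{proof}
Take an open Euclidean ball $O$ about $0$ in the Lie algebra with $\exp$ injective on $2O$. By compactness, $B_{t_0}\subseteq\exp O$ for some $t_0>0$. If $x\in B_t$ with $t\le t_0$, and $\log x$ denotes its logarithm in $O$, then induction on $j$ gives $j\log x\in O$ for $1\le j\le t_0/t$. Thus $t^{-1}\log B_t$ is bounded uniformly in $t\le t_0$.

Let $\Omega=\{X:|\exp(tX)|\le|t|\text{ for all }t\in\R\}$. This set is closed, bounded, and symmetric, and it is convex by the Lie--Trotter formula. Approximating by piecewise constant controls shows that every point reached in time $t$ by an $\Omega$-valued control lies in $B_t$.

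If $t_k\downarrow0$, $x_k\in B_{t_k}$, and $t_k^{-1}\log x_k\to X$, then $\exp(tX)=\lim x_k^{\lfloor t/t_k\rfloor}\in B_t$ for all $t>0$, so $X\in\Omega$. Now let $x\in B_t$ with $t>0$, and write $x=x_1\cdots x_k$ with $x_j\in B_{t/k}$. Then $x$ is reached in time $t$ by the piecewise constant control with values $(k/t)\log x_j$, and these values are within $o(1)$ of $\Omega$ as $k\to\infty$. Along a subsequence the curves converge uniformly and the controls converge weakly to the control of the limit curve, which is $\Omega$-valued by convexity. So $x$ is reached in time $t$. As every point is reached, $\Omega$ generates the Lie algebra.
\end{proof}

\section{Exploring central lattices with sub-Finsler balls}\label{sec:roots}

The following estimate is the main ingredient of the upper bound.

\begin{thm}[Lengths of roots]\label{thm:roots}
Let $Y$ be a simply connected sub-Finsler group of dimension $d\ge1$ and step $s$. Then
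\[
|g^t|\le1200\,d^3s^3|g|\le1200\,d^6|g|\qquad\text{for all $g\in Y$ and $t\in[0,1]$.}
\]
\end{thm}

We use two classical inequalities, of Bernstein and Chebyshev. If $p$ is a polynomial of degree at most $n$ with values in a real normed space and $\|p\|\le1$ on $[-1,1]$, then
\begin{equation}\label{eq:poly}
\|p'(0)\|\le n\qquad\text{and}\qquad\|p(x)\|\le(2x)^n\quad\text{for $x\ge1$}.
\end{equation}
(The vector-valued case follows from the scalar one by duality.) We also need the following.

\begin{lemma}\label{lem:quadratic}
Let $\|\cdot\|$ be a norm on the Lie algebra of a simply connected nilpotent Lie group such that $\|[X,X']\|\le\beta\|X\|\|X'\|$. If a curve with control $\xi$ ends at $g$, and $\ell=\int\|\xi\|\le1/(2\beta)$, then $\|\log g-\int\xi\|\le\beta\ell^2$.
\end{lemma}

\begin{proof}
The logarithm $Z(\tau)$ of the curve satisfies $Z'=\frac{\ad Z}{1-e^{-\ad Z}}\,\xi$. The $k$th Taylor coefficient of $x/(1-e^{-x})$ has modulus at most $2^{-k}$. Put $\ell(\tau)=\int_0^\tau\|\xi\|$. For as long as $\beta\|Z\|\le1$, we have $\|Z'-\xi\|\le\beta\|Z\|\|\xi\|$, hence $\|Z(\tau)\|\le2\ell(\tau)$, and hence $\|Z(\tau)-\int_0^\tau\xi\|\le\beta\ell(\tau)^2$. The last bound gives $\beta\|Z(\tau)\|\le3/4$, so by continuity these estimates hold throughout.
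\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:roots}]
Let $h(\lambda)$ be the endpoint of the curve with control $\lambda\xi$. Then $\Ad_{h(\lambda)}$ is a polynomial in $\lambda$ of degree less than $s$, because the Picard series for $A'=\lambda A\,\ad\xi$ terminates. By \eqref{eq:poly}, $\Ad_h$ therefore grows at most polynomially in $|h|$. It follows that
\[
\mathcal A=\bigl\{2^{-\sqrt{|h|}}\Ad_hV:h\in Y,\ V\in\Omega\bigr\}
\]
is compact. It is symmetric, and its span is an ideal containing $\Omega$, hence the whole Lie algebra. Let $\|\cdot\|$ be the norm whose unit ball is the convex hull of $\mathcal A$. Note that $\|V\|\le1$ for $V\in\Omega$.

We first claim that
\begin{equation}\label{eq:bracket}
\|[X,X']\|\le\beta\|X\|\|X'\|\qquad\text{with }\beta=2s.
\end{equation}
By bilinearity and antisymmetry it suffices to treat $X=2^{-\sqrt a}\Ad_hV$ and $X'=2^{-\sqrt b}\Ad_{h'}V'$, where $a=|h|\le b=|h'|$. The polynomial
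\[
p(t)=\Ad_{h\exp(tV)h^{-1}h'}V'
\]
has degree less than $s$, and $p'(0)=[\Ad_hV,\Ad_{h'}V']$. For $|t|\le1$, the conjugating element has length at most $2a+b+1\le(\sqrt a+\sqrt b+1)^2$. So $\|p(t)\|\le2^{\sqrt a+\sqrt b+1}$ on $[-1,1]$, and \eqref{eq:poly} gives \eqref{eq:bracket}.

Next, as in \cite{NSW}, we select a basis of maximal volume: choose $X_i=2^{-\sqrt{|h_i|}}\Ad_{h_i}V_i\in\mathcal A$, for $1\le i\le d$, maximizing $|\det(X_1,\dots,X_d)|$. By Cramer's rule, the coordinates of any $X$ in this basis have modulus at most $\|X\|$. In particular $\|X_i\|=1$. We claim that
\begin{equation}\label{eq:short}
|h_i|\le36s^2.
\end{equation}
Let $\xi$ be the control of a shortest curve to $h_i$, and let $h(\lambda)$ now be the endpoint for the control $\lambda\xi/4$. For $|\lambda|\le1$ we have $|h(\lambda)|\le|h_i|/4$, so that $\|\Ad_{h(\lambda)}V_i\|\le2^{\sqrt{|h_i|}/2}$. Applying \eqref{eq:poly} at $\lambda=4$ yields $1=\|X_i\|\le8^s2^{-\sqrt{|h_i|}/2}$, which is \eqref{eq:short}.

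Set $\eta=1/(2\beta d^2)$ and $\Pi=\{\sum_ia_iX_i:|a_i|\le\eta\}$. For $X=\sum_ia_iX_i\in\Pi$, define $E(X)$ by
\[
\exp(a_1X_1)\cdots\exp(a_dX_d)=\exp(X+E(X)).
\]
Lemma~\ref{lem:quadratic} gives $\|E(X)\|\le\beta d^2\eta^2=\eta/2$. If $\|Z\|\le\eta/2$, then $X\mapsto Z-E(X)$ maps $\Pi$ continuously to itself, and has a fixed point by Brouwer's theorem. Thus $\exp Z=\prod_i\exp(a_iX_i)$ for some $|a_i|\le\eta$. The $i$th factor is the conjugate by $h_i$ of an element of length at most $1$, so \eqref{eq:short} gives
\begin{equation}\label{eq:ball}
|\exp Z|\le73\,ds^2\qquad\text{whenever }\|Z\|\le\eta/2.
\end{equation}

The theorem is trivial for $g=1$ and is unaffected by rescaling $\Omega$. We may therefore assume from the outset that $|g|=\eta/4=1/(16sd^2)$. Lemma~\ref{lem:quadratic} then gives $\|\log g\|\le\eta/2$, and \eqref{eq:ball} with $Z=t\log g$ gives $|g^t|\le73ds^2=1168\,d^3s^3|g|$.
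\end{proof}

For a sub-Finsler group $Y=\widetilde Y/\Lambda$, let $\Lambda(t)$ be the subgroup generated by the elements of $\Lambda$ of length at most $t$ in $\widetilde Y$. Equivalently, $\Lambda(t)\le\pi_1(Y)$ is generated by the loops at $1$ of length at most $t$.

\begin{corollary}\label{cor:rank}
Suppose that $\dim Y\le d$, where $d\ge1$, and let $W=1200\,d^7$. If $t\le t'$ and $\Lambda(t)\ne\Lambda(t')$, then $\rk\Lambda(t/W)<\rk\Lambda(t')$.
\end{corollary}

\begin{proof}
Suppose that both ranks equal $k$, and choose independent $v_1,\dots,v_k\in\Lambda$ of length at most $t/W$. Every $v\in\Lambda(t')$ has the form $\prod_iv_i^{\tau_i}$ with $\tau_i\in\R$, all factors being central. The element $\prod_iv_i^{\tau_i-\lfloor\tau_i\rfloor}$ belongs to $\Lambda$, and by Theorem~\ref{thm:roots} its length is at most $1200kd^6t/W\le t$. Hence $v\in\Lambda(t)$, so $\Lambda(t')=\Lambda(t)$.
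\end{proof}

\subsection{Reducing the dimension}

Small doubling does not bound the dimension of $Y$, which may contain a tiny torus of huge dimension. We now show that the excess dimension is carried by a subgroup of controlled diameter. The use of the squaring map and of an abelian Freiman theorem follows the rank reduction in \cite{BGT}; Theorem~\ref{thm:roots} is what keeps the diameter small.

\begin{prop}\label{prop:reduce}
Let $K\ge3$, let $Y$ be a sub-Finsler group, and let $A\subseteq B_t$ be a compact $K$-approximate group containing a neighbourhood of $1$. Then there is a compact central subgroup $J\subseteq B_{Ct(\log K)^{42}}$ such that $\dim Y/J\le\log_2K$, where $C$ is absolute.
\end{prop}

\begin{proof}
Call a quotient $Y'=Y/J$ \emph{wide} if $\pi_1(Y')$ has no non-trivial element of length at most $4t$. A wide quotient has dimension at most $\log_2K$. Indeed, its universal covering map is injective on the ball of radius $2t$, and squaring multiplies Haar measure on the cover by $2^{\dim Y'}$. So the image $A'$ of $A$ satisfies
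\[
2^{\dim Y'}\mu(A')=\mu\{x^2:x\in A'\}\le\mu(A'A')\le K\mu(A'),
\]
where $\mu$ is Haar measure on $Y'$. In particular $\dim Y/T\le\log_2K$ for the maximal torus $T$.

Let $k=\dim T$. For a prime $p$, let $T[p]\cong(\Z/p\Z)^k$ be the $p$-torsion subgroup and put $A_p=A^2\cap T[p]$. Then $|A_pA_p|\le K^3|A_p|$ by \eqref{eq:slice}, and $|A_p|/p^k$ is bounded below independently of $p$. For large $p$, the set supplied by Theorem~\ref{thm:Sanders} has more than $p^{k-1}$ elements, and so generates $T[p]$. Hence $A^8$ contains a subspace $H_p\le T[p]$ of codimension $O(\log^6K)$.

Along a subsequence, $H_p$ converges in the Hausdorff metric to a closed subgroup $J_0\le T$ with $J_0\subseteq B_{8t}$. Choose $\dim T/J_0$ independent characters of $T$ that are trivial on $J_0$. For large $p$ in the subsequence they are trivial on $H_p$, since the circle has no small subgroups, and they are independent modulo $p$. Thus $\dim T/J_0=O(\log^6K)$, and so $D:=\dim Y/J_0=O(\log^6K)$.

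If $Y/J_i$ is not wide, take a non-trivial $v\in\pi_1(Y/J_i)$ with $|v|\le4t$. The image of $\{v^\tau:0\le\tau\le1\}$ is a central circle in $Y/J_i$, and by Theorem~\ref{thm:roots} its elements have length at most $4800D^6t$. Let $J_{i+1}$ be its preimage in $Y$, which is compact and therefore central. The dimension drops at each step, so after at most $D$ steps we reach a wide quotient $Y/J$. Every element of $J$ has length at most $8t+4800D^7t$.
\end{proof}

\section{Lie models and new relations}\label{sec:models}

Throughout this section we fix $K\ge3$ and a sequence $(G_n,S_n,r_n)$ with $r_n\to\infty$ and $|\overline S_n^{2r_n}|\le K|\overline S_n^{r_n}|$. We also fix a non-principal ultrafilter on $\mathbb N$. Limits in $n$ are taken along it, ``for most $n$'' means for a set of $n$ in the ultrafilter, and a sequence is \emph{bounded} if it lies in a fixed compact set for most $n$. Word length in $G_n$ is written $|\cdot|$.

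A \textbf{radius} is a sequence $a=(a_n)$ of reals with $a_n\ge r_n$. We write $b\ll a$ if $\lim b_n/a_n=0$. For $g=(g_n)$ in the ultraproduct of the $G_n$, let $\ell_a(g)=\lim|g_n|/a_n\in[0,\infty]$. A \textbf{model at radius $a$ with error $\theta$} is a sub-Finsler group $Y$ with a surjective homomorphism $\psi:\cG\to Y$, where $\cG$ is a subgroup of the ultraproduct, such that:
\begin{itemize}
\item[(M1)] whenever $\ell_a(x)<\infty$, there is $g\in\cG$ for which $|x_n^{-1}g_n|$ is bounded;
\item[(M2)] $|\psi(g)|\le\ell_a(g)\le|\psi(g)|+\theta$ for all $g\in\cG$.
\end{itemize}

\begin{prop}\label{prop:models}
There are an integer $1\le d=O(\log K)$ and a number $1\le\Theta=O((\log K)^{42})$, depending only on $K$, such that the following hold.
\begin{enumerate}
\item There is a model $Y_r$ at radius $r=(r_n)$ with error $\Theta$ and dimension at most $d$.
\item For each $a\gg r$ there is a model $Y_a$ at radius $a$ with error $0$ and dimension at most $d$. These satisfy $\sum_{i=1}^p\rk\pi_1(Y_{a^i})\le d$ whenever $r\ll a^1\ll\dots\ll a^p$.
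\end{enumerate}
\end{prop}

\begin{proof}
Constants denoted $C$ in this proof may depend on the sequence of groups, but not on $n$. None of them enters $d$ or $\Theta$.

\medskip\noindent\emph{Step 1: a progression with long sides.}
Let $K_1=2^{12}K^{24}$, take the $K_1$-approximate groups $A_n\subseteq\overline S_n^{4r_n}$ of Lemma~\ref{lem:cover}, and apply Theorem~\ref{thm:BGT}. The number of generators is constant for most $n$. Delete each generator whose side length $N_{i,n}$ is bounded, and call the remaining data $u_n$ and $N_n$, with $\nu\ge0$ entries each. Then $\lim N_{i,n}=\infty$ for all $i$, and
\[
Q_n:=H_nP(u_n;N_n)\subseteq A_n^4\subseteq\overline S_n^{16r_n}.
\]
Items 2 and 3 of Theorem~\ref{thm:BGT} show that $|A_n|\le C|Q_n|$ for most $n$. Since $|A_nQ_n|\le K_1^4|A_n|$, a maximal disjoint family of sets $xQ_n$ with $x\in A_n$ has bounded size. So $A_n$, and hence $\overline S_n^{r_n}$, is covered by boundedly many left translates of $Q_n^2$. By Lemma~\ref{lem:cover}, for most $n$ there is a set $X_n$ with
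\begin{equation}\label{eq:cover}
X_n\subseteq\overline S_n^C,\qquad|X_n|\le C,\qquad\overline S_n^{mr_n}\subseteq X_nQ_n^{Cm}\quad\text{for all integers $m\ge1$}.
\end{equation}

\medskip\noindent\emph{Step 2: the limit group.}
Let $\F$ be the free nilpotent Lie group on $\nu$ generators whose step is the bound in Theorem~\ref{thm:BGT}. Fix a radius $a$, and put $m_n=a_n/r_n$ and $M_n=m_nN_n$. Sending generators to generators defines a surjection $\pi_n:F(M_n)\to\langle Q_n\rangle/H_n$. Let $\Delta_n^a$ be its kernel, and let $\Delta^a\le\F$ be the closed subgroup of all limits of bounded sequences in $\Delta_n^a$. Every element of $\F$ is a limit of elements of $F(M_n)$, since this is true of the generators $\exp(te_i)$. Hence $\Delta^a$ is normal, and $L_a=\F/\Delta^a$ is a connected nilpotent Lie group.

Let $\cG$ be the group of those $g$ for which there is a bounded sequence $f_n\in F(M_n)$ with $\pi_n(f_n)=g_nH_n$. The formula $\phi(g)=(\lim f_n)\Delta^a$ defines a surjective homomorphism $\phi:\cG\to L_a$. By Lemma~\ref{lem:free}, the observation preceding it, and \eqref{eq:blocks}, we have $g\in\cG$ if and only if $g_n\in Q_n^{k_n}$ for some $k_n$ with $k_n/m_n$ bounded. Moreover $\phi(g)$ then lies in a compact set that depends only on the bound. In particular $\ell_a$ is finite on $\cG$. Applying \eqref{eq:cover} to $x_n^{-1}$ proves (M1). We record two further properties.
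\begin{itemize}
\item[(a)] \emph{For each $t$, the set $\{\phi(g):g\in\cG,\ \ell_a(g)\le t\}$ is relatively compact.} By \eqref{eq:cover}, each such $g$ equals $xq$, where $x$ lies in the finite ultraproduct of the $X_n$, and $q\in\cG$ has $\phi(q)$ in a compact set depending only on $t$. Then $x\in\cG$ as well, and the claim follows.
\item[(b)] \emph{If $\phi(g^j)\to1$ as $j\to\infty$, then $\limsup_j\ell_a(g^j)\le\theta_a:=16\lim r_n/a_n$.} Fix a compact neighbourhood $B$ of $1$ in $\F$ and let $\varepsilon>0$. If $\phi(g)$ lies in the image of the interior of $\delta_\varepsilon B$, then after multiplying by elements of $\Delta_n^a$ we may take $f_n\in\delta_\varepsilon B$ for most $n$. Lemma~\ref{lem:free} and \eqref{eq:blocks} show that $g_n$ is a product of at most $C\varepsilon m_n+1$ elements of $Q_n$, with $C$ independent of $\varepsilon$. Thus $\ell_a(g)\le16C\varepsilon+\theta_a$.
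\end{itemize}

\medskip\noindent\emph{Step 3: the length.}
For $x\in L_a$, let $|x|$ be the infimum of $\liminf_j\ell_a(g^j)$ over all sequences $g^j\in\cG$ with $\phi(g^j)\to x$. This function is finite, subadditive, invariant under inversion, and lower semicontinuous. Its balls $B_t$ are compact by (a), and (b) gives
\[
|\phi(g)|\le\ell_a(g)\le|\phi(g)|+\theta_a.
\]
Subdividing geodesics in the Cayley graphs and using (M1), we can write any $g\in\cG$ as a product of $k$ elements of $\cG$, on each of which $\ell_a$ equals $\ell_a(g)/k$. By compactness, $B_t=(B_{t/k})^k$. The set $B_0$ is a compact subgroup of $L_a$, hence central. By Lemma~\ref{lem:Ber}, the group $L_a'=L_a/B_0$ is sub-Finsler. It is therefore a model at radius $a$ with error $\theta_a$. For $a\gg r$ we have $\theta_a=0$, and we take $Y_a=L_a'$.

\medskip\noindent\emph{Step 4: the first radius.}
Let $a=r$. By \eqref{eq:slice}, applied in the ultraproduct, the set of $g\in\cG$ with $g_n\in A_n^4$ for most $n$ is a $K_1^7$-approximate group. The closure $A$ of its image in $L_r'$ is a compact $K_1^7$-approximate group contained in $B_{16}$. It contains a neighbourhood of $1$: by Lemma~\ref{lem:free}, every point close enough to $1$ in $\F$ is a limit of elements of $P(y;N_n)$, and these map into $Q_n/H_n$. Let $J$ be given by Proposition~\ref{prop:reduce} and set $Y_r=L_r'/J$. This is a model with error $16+\max_{x\in J}|x|=O((\log K)^{42})$ and dimension at most $d:=\lfloor7\log_2K_1\rfloor$. This proves item 1.

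\medskip\noindent\emph{Step 5: comparing radii.}
Let $\mathfrak d_a$ be the Lie algebra of $\Delta^a$, and let $\mathfrak e_a\supseteq\mathfrak d_a$ be the real span of $\log\Delta^a$. The universal cover of $L_a$ is $\F/\exp\mathfrak d_a$, and its maximal torus is $\exp(\mathfrak e_a)/\Delta^a$. Factoring out a compact subgroup cannot raise the dimension of the maximal torus, so
\begin{equation}\label{eq:dims}
\dim Y_a\le\codim\mathfrak d_a,\qquad\rk\pi_1(Y_a)\le\dim\mathfrak e_a-\dim\mathfrak d_a.
\end{equation}
Also $\codim\mathfrak e_r\le d$, because the quotient of $L_r$ by its maximal torus is a quotient of $Y_r$. Item 2 now follows from \eqref{eq:dims} by telescoping, once we show that
\begin{equation}\label{eq:mono}
\dim\mathfrak e_b\le\dim\mathfrak d_a\qquad\text{whenever }b\ll a.
\end{equation}
Let $k=\dim\mathfrak e_b$, and choose bounded sequences $V_{1,n},\dots,V_{k,n}\in\log\Delta_n^b$ whose limits form a basis of $\mathfrak e_b$. The vectors $V'_{j,n}=\delta_{b_n/a_n}V_{j,n}$ lie in $\log\Delta_n^a$, tend to $0$, and are linearly independent for most $n$. Their spans converge in the Grassmannian to a $k$-dimensional subspace $E$. Each $X\in E$ is a limit of real linear combinations of the $V'_{j,n}$. Rounding the coefficients to multiples of the integer $c$ in \eqref{eq:additive} does not change the limit, and produces elements of $\log\Delta_n^a$. Hence $\exp E\subseteq\Delta^a$, so $E\subseteq\mathfrak d_a$. This proves \eqref{eq:mono}.
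\end{proof}

We next show that a model detects new relations. The proof uses discrete homotopies, as in work on the covering spectrum \cite{SW,PW}.

\begin{lemma}\label{lem:detect}
Let $Y=\widetilde Y/\Lambda$ be a model at radius $a$ with error $\theta$. Suppose that $(G_n,S_n)$ has a new relation on scale $k_n$, and that $t=\lim2^{k_n}/a_n$ is finite, positive, and at least $10\theta$. Then $\Lambda(t/10)\ne\Lambda(2t)$.
\end{lemma}

\begin{proof}
Put $\varepsilon=t/10$. A \emph{chain} is a finite sequence in $Y$ that begins and ends at $1$ and has steps of size at most $\varepsilon$. A \emph{move} turns one chain into another by inserting or deleting an interior point. Cutting a loop at $1$ into arcs of diameter at most $\varepsilon$ produces a chain. Up to moves, this chain does not depend on the cutting, as one sees from a common refinement. It depends only on the homotopy class of the loop, as one sees by cutting a homotopy into small squares. In particular, a loop whose class lies in $\Lambda(\varepsilon)$ gives a chain that can be reduced to a constant chain by finitely many moves.

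Choose $w_n\in R_{k_n+1}\setminus\ncl{R_{k_n}}$ and cut it into $20$ subwords of length at most $2^{k_n}/10+1$. By (M1), the division points in $G_n$ are at bounded distance from elements $g^0,\dots,g^{20}\in\cG$, where we take $g^0=g^{20}=1$. Their images in $Y$ form a chain, and joining these images by geodesics gives a loop of length at most $2t$. Suppose that $\Lambda(2t)=\Lambda(\varepsilon)$. Then this chain can be reduced to a constant one, and hence to $(1,1)$.

Perform the same moves on $(g^0,\dots,g^{20})$, choosing any preimage in $\cG$ for each inserted point. By (M2), consecutive points are always at $\ell_a$-distance at most $\varepsilon+\theta\le t/5$. Only finitely many points occur. So for most $n$, consecutive points are always at distance at most $2^{k_n}/4$ in $G_n$.

Join consecutive points by geodesic words and read the resulting word in $F_{S_n}/\ncl{R_{k_n}}$. A move does not change its value, since the triangle involved has perimeter less than $2^{k_n}$. The final value is $1$. The initial value is that of $w_n$, since the two words differ by $20$ quadrilaterals, each of perimeter at most $2^{k_n}(1/10+1/4)+O(1)$. Thus $w_n\in\ncl{R_{k_n}}$ for most $n$, a contradiction.
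\end{proof}

\section{Central elements with long roots}\label{sec:long}

We now construct the groups for Theorem~\ref{thm:lower}. They are nilpotent truncations of a centre-by-metabelian group of paths, in the spirit of the Magnus embedding and of the examples of Hall \cite{Hall}. This section is independent of the previous two.

\subsection{Paths, degrees, and moments}

A \emph{path} is a piecewise linear map $\gamma:[0,1]\to\R^3$ with $\gamma(0)=0$. Paths are concatenated by translating the second to start at the end of the first. We attach to $\gamma$ its endpoint $p_\gamma=\gamma(1)$ and two $\R^3$-valued power series in $\xi=(\xi_1,\xi_2,\xi_3)$:
\[
J_\gamma(\xi)=\int_0^1e^{\xi\cdot\gamma(\tau)}\gamma'(\tau)\,d\tau,\qquad
Z_\gamma(\xi)=\iint_{\tau<\sigma}e^{\xi\cdot(\gamma(\sigma)-\gamma(\tau))}\,\gamma'(\sigma)\times\gamma'(\tau)\,d\tau\,d\sigma.
\]
Splitting the domains of integration shows that concatenation corresponds to the product
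\begin{equation}\label{eq:law}
(p,J,Z)(\tilde p,\tilde J,\tilde Z)=\bigl(p+\tilde p,\ J+e^{\xi\cdot p}\tilde J,\ Z+\tilde Z+e^{\xi\cdot p}\tilde J(\xi)\times J(-\xi)\bigr).
\end{equation}
Expanding both bracketings shows that this product is associative on all triples. It is a group law, and the triples $(0,0,Z)$ are central. Opposite straight segments give inverse elements.

For $f\in L^1(\R^3)$, let $\Var f$ be the supremum of $\int f\operatorname{div}V$ over smooth compactly supported vector fields with $\|V\|_2\le1$ everywhere. We use the standard inequality
\begin{equation}\label{eq:translate}
\|f(\cdot+y)-f\|_{L^1}\le\|y\|_2\Var f.
\end{equation}

\begin{lemma}\label{lem:degree}
To each path $\gamma$, of Euclidean length $L$, one can attach an integrable function $f_\gamma:\R^3\to\Z$ such that:
\begin{enumerate}
\item $f_\gamma$ vanishes outside the ball of radius $L$ about $0$, and $\Var f_\gamma\le2L^2$;
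\item $f_{a\gamma}(x)=f_\gamma(x/a)$ for $a>0$;
\item the degree-$k$ part of $\int e^{\xi\cdot x}f_\gamma(x)\,dx$ is $1/(k+3)$ times the degree-$k$ part of $\operatorname{div}_\xi Z_\gamma$.
\end{enumerate}
\end{lemma}

\begin{proof}
On the prism $\{0\le\lambda\le1,\ 0\le\tau\le\sigma\le1\}$, define $\Phi(\lambda,\tau,\sigma)=\lambda(\gamma(\sigma)-\gamma(\tau))$. Let $f_\gamma(x)$ be the number of preimages of $x$, counted with the sign of
\[
\det D\Phi=\lambda^2(\gamma(\sigma)-\gamma(\tau))\cdot(\gamma'(\sigma)\times\gamma'(\tau)).
\]
This is defined for almost every $x$, and $\int f_\gamma\varphi=\int(\varphi\circ\Phi)\det D\Phi$ for continuous $\varphi$. Taking $\varphi(x)=(\xi\cdot x)^k/k!$ and integrating in $\lambda$ gives item 3. Item 2 and the claim about the support are clear. By Stokes' theorem, $\Var f_\gamma$ is at most the area, with multiplicity, of the image of the boundary of the prism. The faces $\lambda=0$ and $\tau=\sigma$ map to a point. Each of the faces $\lambda=1$, $\tau=0$, and $\sigma=1$ contributes at most $L^2/2$.
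\end{proof}

\begin{example}\label{ex:loop}
Let $\alpha$ be the square loop through $0,e_1,e_1+e_2,e_2$, and let $\beta$ be the one through $0,e_2,e_2+e_3,e_3$. Up to terms of degree at least two, $J_\alpha=(-\xi_2,\xi_1,0)$ and $J_\beta=(0,-\xi_3,\xi_2)$. The commutator $\gamma_*=\alpha\beta\alpha^{-1}\beta^{-1}$ consists of $16$ unit steps parallel to the axes. By \eqref{eq:law} it has $p=0$, $J=0$, and
\[
Z_{\gamma_*}=J_\beta(\xi)\times J_\alpha(-\xi)-J_\alpha(\xi)\times J_\beta(-\xi)=2\xi_2\,\xi+(\text{terms of degree at least three}).
\]
Since $\operatorname{div}(2\xi_2\xi)=8\xi_2$, the function $f_*=f_{\gamma_*}$ satisfies
\begin{equation}\label{eq:moment}
\int x_2f_*(x)\,dx=2.
\end{equation}
\end{example}

In particular $f_*$ is not almost everywhere zero. We fix once and for all an integer $v\ne0$, a number $\rho\in(0,1]$, and a set $E\subseteq\{\|x\|_2>\rho\}$ of positive volume on which $f_*=v$. We also fix a prime $q$ not dividing $v$ and an integer $b\ge34/\rho$. All of these are absolute.

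\begin{lemma}\label{lem:moments}
Let $f\in L^1(\R^3)$ vanish outside the ball of radius $L$ about $0$, and suppose that its moments of degree at most $2N$ vanish, where $N\ge1$. Then $\|f\|_{L^1}\le3LN^{-1/2}\Var f$.
\end{lemma}

\begin{proof}
Let $\kappa$ be the Landau kernel, that is, the probability density proportional to $(1-\|y\|_2^2/4L^2)^N$ on the ball of radius $2L$. Under $\kappa$, the variable $\|y\|_2^2/4L^2$ has the $\mathrm{Beta}(3/2,N+1)$ distribution, with mean $3/(2N+5)$. So $\int\|y\|_2\,\kappa(y)\,dy\le3LN^{-1/2}$. If $\|x\|_2\le L$, then $y\mapsto\kappa(x-y)$ agrees with a polynomial of degree $2N$ on the support of $f$, so $f*\kappa(x)=0$. Hence $\|f\|_{L^1}\le\|f-f*\kappa\|_{L^1}$, and \eqref{eq:translate} completes the proof.
\end{proof}

\subsection{The groups}

Let $m\ge1$ and $L=b^m$. Let $N$ be the least positive integer with
\begin{equation}\label{eq:N}
2400L^5N^{-1/2}<q^{-m}\vol(E),
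\end{equation}
and let $\mathcal R$ be the ring $\Q[\xi_1,\xi_2,\xi_3]$ modulo terms of degree greater than $2N+1$. Consider the set of tuples
\[
\bigl((p_k,J_k)_{k=0}^m,\ Z\bigr),\qquad p_k\in\Q^3,\quad J_k\in\mathcal R^3,\quad Z\in\mathcal R^3.
\]
Multiply the pairs $(p_k,J_k)$ as in \eqref{eq:law}, and let the last coordinate of a product be
\[
Z+\tilde Z+\sum_{k=0}^mq^{-k}e^{\xi\cdot p_k}\tilde J_k(\xi)\times J_k(-\xi).
\]
This defines a central extension of $(\Q^3\ltimes\mathcal R^3)^{m+1}$ by $\mathcal R^3$. It is nilpotent, because multiplication by $e^{\xi\cdot p}-1$ raises the order of vanishing of an element of $\mathcal R$. It has a normal series whose factors are rational vector spaces, of total dimension $O(mN^3)=e^{O(m)}$.

For $0\le k\le m$ and $1\le i\le3$, let $g_{k,i}$ be the tuple whose $k$th pair is that of the straight segment from $0$ to $b^{-k}e_i$, and whose other entries vanish. Let $\Gamma_m$ be the group they generate. It is torsion-free and nilpotent, with Hirsch length and step at most $e^{O(m)}$. By the Bass--Guivarc'h formula,
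\begin{equation}\label{eq:growth}
\text{the growth degree of $\Gamma_m$ is at most $e^{C_0m}$, with $C_0$ absolute.}
\end{equation}
In a word in these generators, the letters $g_{k,i}^{\pm1}$ with a given $k$ spell a path $\gamma_k$ with steps of length $b^{-k}$. The value of the word is
\begin{equation}\label{eq:value}
\Bigl((p_{\gamma_k},J_{\gamma_k})_{k=0}^m,\ \sum_{k=0}^mq^{-k}Z_{\gamma_k}\Bigr).
\end{equation}
We write the central subgroup $\mathcal R^3$ additively. For a positive integer $a$, let $z(a)\in\mathcal R^3$ be the truncation of $Z_{a\gamma_*}$. Tracing $a\gamma_*$ with the generators $g_{j,i}$ shows that
\begin{equation}\label{eq:trace}
q^{-j}z(a)\text{ belongs to $\Gamma_m$ and has word length at most }16b^ja\qquad(0\le j\le m).
\end{equation}

Now let $M\ge1$, and let $\widehat G=\Gamma_m\times\Z^M$, generated by the $g_{k,i}$ and the standard basis of $\Z^M$. Given positive integers $a_1,\dots,a_M$ with $a_{i+1}\ge512La_i^2$, define an injective homomorphism from $\Z^M$ to the centre of $\widehat G$ by
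\[
\lambda(n)=\Bigl(q^{-m}\sum_{i=1}^mn_iz(a_i),\ -n\Bigr).
\]

\begin{prop}[Short elements are divisible]\label{prop:divisible}
Let $n\in\Z^M$ be non-zero and let $i$ be the largest index with $n_i\ne0$. If $\lambda(n)$ has word length at most $\rho b^ja_i$, where $0\le j\le m$, then $j\ge1$ and $q^{m-j+1}$ divides $n_i$.
\end{prop}

\begin{proof}
Take a shortest word for $\lambda(n)$, with associated paths $\gamma_0,\dots,\gamma_m$. The rescaled paths $\gamma_k/a_i$ have total length at most $L$, and those with $k\ge j$ have length at most $\rho$. Also $\sum_h|n_h|\le La_i$. Put $t=q^{-m}n_i$ and
\[
f=\sum_{k=0}^mq^{-k}f_{\gamma_k/a_i}-\sum_{h<i}q^{-m}n_hf_{(a_h/a_i)\gamma_*}.
\]
By \eqref{eq:value} and items 2 and 3 of Lemma~\ref{lem:degree}, the functions $f$ and $tf_*$ have the same moments up to degree $2N$.

If $i>1$, the second sum in $f$ has variation at most $La_i\cdot2(16a_{i-1}/a_i)^2\le1$, and is supported in the ball of radius $16a_{i-1}/a_i\le\rho$. So in all cases $f$ is supported in the ball of radius $L$, and $\Var f\le3L^2$. Translating by a vector of length $2L$ in \eqref{eq:translate} gives $\|f\|_{L^1}\le3L^3$. Comparing first moments using \eqref{eq:moment} then gives $2|t|\le3L^4$. Since $\Var f_*\le512$, we have $\Var(f-tf_*)\le800L^4$. As $L\ge16$, Lemma~\ref{lem:moments} applies to $f-tf_*$, and with \eqref{eq:N} it yields
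\[
\|f-tf_*\|_{L^1}<q^{-m}\vol(E).
\]
The function $f-tf_*$ takes values in $q^{-m}\Z$, so it vanishes on a subset of $E$ of positive volume. On $E$, only the terms of the first sum with $k<j$ contribute to $f$. Hence $q^{-m}n_iv$ is an integer combination of the numbers $q^{-k}$ with $0\le k<j$. Since $n_iv\ne0$, this forces $j\ge1$. Since $q\nmid v$, it also forces $q^{m-j+1}\mid n_i$.
\end{proof}

\section{Proofs of the upper and lower bounds}\label{sec:proofs}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Let $d$ and $\Theta$ be as in Proposition~\ref{prop:models}, and put $W=1200d^7$ and $w=\log_2(20W)$. We claim that if $r$ is large enough in terms of $K$, then $\cN(r)$ does not contain scales $k_0<\dots<k_{2d}$ with
\begin{equation}\label{eq:separated}
k_0\ge\log_2(10\Theta r)\qquad\text{and}\qquad k_{j+1}-k_j\ge w\quad(0\le j<2d).
\end{equation}
Granting this, a greedy choice covers $\cN(r)$ by one interval of length $\log_2(10\Theta)$ and at most $2d$ intervals of length $w$. Both lengths are $O(\log\log K)$ and $d=O(\log K)$, so the theorem follows.

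If the claim fails, there is a sequence $(G_n,S_n,r_n)$ as in Section~\ref{sec:models} with scales $k_{j,n}$ satisfying \eqref{eq:separated}. Call $j$ and $j'$ equivalent if $k_{j,n}-k_{j',n}$ is bounded. For at most one class, $k_{j,n}-\log_2r_n$ is bounded; give this class the radius $r$. Give every other class the radius $(2^{k_{j,n}})_n$ for one of its members $j$. These other radii can be listed as $r\ll a^1\ll\dots\ll a^p$.

Consider a class with radius $a$ and model $Y_a=\widetilde Y/\Lambda$, and put $t_j=\lim2^{k_{j,n}}/a_n$ for $j$ in the class. Each $t_j$ is finite and positive, and is at least ten times the error of the model. Lemma~\ref{lem:detect} gives $\Lambda(t_j/10)\ne\Lambda(2t_j)$, so by Corollary~\ref{cor:rank},
\[
\rk\Lambda\bigl(t_j/(10W)\bigr)<\rk\Lambda(2t_j).
\]
If $j<j'$ belong to the class, then $2t_j\le t_{j'}/(10W)$ by \eqref{eq:separated}. The class therefore has at most $\rk\pi_1(Y_a)$ members. Summing over the classes and using Proposition~\ref{prop:models}, we obtain
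\[
2d+1\le\rk\pi_1(Y_r)+\sum_{i=1}^p\rk\pi_1(Y_{a^i})\le2d,
\]
a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Let $M=\lfloor(\log_3K-1)/2\rfloor$ and $m=\lfloor C_0^{-1}\log M\rfloor$, and take $K_0$ large enough that $m\ge1$. By \eqref{eq:growth}, the nilpotent group $\widehat G=\Gamma_m\times\Z^M$ has growth degree $D\le2M$. Its growth function is asymptotic to a constant multiple of $r^D$ \cite{Pansu}. So for all large $r$ it satisfies $\Gr(3r)\le K\Gr(r)$ and $\Gr(r)\le r^{\log_3K}$, and $\widehat G$ has a presentation on its given generators with relators of length at most $r$. Fix such an $r$.

Choose $a_1,\dots,a_M$ as in Section~\ref{sec:long}, with $a_1\ge\max\{q^m,6r/\rho\}$. Let $\Lambda=\lambda(\Z^M)$ and $G=\widehat G/\Lambda$, and let $S$ be the image of the generating set. Then $G\cong\Gamma_m$ is torsion-free nilpotent. By the case $j=0$ of Proposition~\ref{prop:divisible}, every non-trivial element of $\Lambda$ has length greater than $\rho a_1\ge6r$. Thus the generators remain distinct, $|S|=3(m+1)+M=O(\log K)$, and $G$ and $\widehat G$ have the same growth function up to radius $3r$.

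Let $\Lambda(\ell)$ be the subgroup generated by the elements of $\Lambda$ of word length at most $\ell$. Since $\Lambda$ is central, $F_S/\ncl{R_k}=\widehat G/\Lambda(2^k)$ whenever $2^k\ge r$.

Fix $1\le i\le M$ and $1\le j\le m$, and suppose that $\lambda(n)$ has length at most $\rho b^ja_i$. Since $b^ja_i\le a_h$ for all $h>i$, the case $j=0$ of Proposition~\ref{prop:divisible} shows that $n_h=0$ for all $h>i$. The proposition then shows that $q^{m-j+1}\mid n_i$. This divisibility therefore holds throughout $\Lambda(\rho b^ja_i)$. It fails for $\lambda(q^{m-j}e_i)$, whose length is at most $16b^ja_i+q^m\le17b^ja_i$ by \eqref{eq:trace}. Hence there is an integer
\[
\ell_{i,j}\in(\rho b^ja_i,\ 17b^ja_i]\qquad\text{with}\qquad\Lambda(\ell_{i,j})\ne\Lambda(\ell_{i,j}-1).
\]
Recall that $\rho b\ge34$. The integer $k$ with $2^k<\ell_{i,j}\le2^{k+1}$ satisfies $2^k>17a_1\ge r$, so it belongs to $\cN(r)$. When the pairs $(i,j)$ are ordered lexicographically, each $\ell_{i,j}$ is more than twice its predecessor. These scales are therefore distinct, and $\#\cN(r)\ge mM\ge c\log K\log\log K$.
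\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:volume}]
For large $n$, there are at least $\frac13\log_2n$ powers of two in $[\sqrt n,n/2]$. The product of $\Gr(2r)/\Gr(r)$ over these values of $r$ is at most $\Gr(n)/\Gr(1)\le n^D$, so one of them has $\Gr(2r)\le8^D\Gr(r)$. Since $\cN(n)\subseteq\cN(r)$, the upper bound follows from Theorem~\ref{thm:upper} once $\sqrt n\ge r_0(8^D)$. The last assertion follows from Theorem~\ref{thm:lower} with $K=3^D$.
\end{proof}

\end{document}
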